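\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist{noitemsep}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition-proposition}[theorem]{Definition-Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\LFP}{\mathbf{Pr}}
\newcommand{\Tens}{\mathbf{Tens}}
\newcommand{\BrTens}{\mathbf{BrTens}}
\newcommand{\RigidTens}{\mathbf{RigidTens}}
\newcommand{\RigidBrTens}{\mathbf{RigidBrTens}}
\newcommand{\BrFus}{\mathbf{BrFus}}
\newcommand{\Vect}{\operatorname{Vect}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\id}{\operatorname{id}}
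\newcommand{\mop}{\mathrm{mop}}
\newcommand{\bop}{\mathrm{bop}}
\newcommand{\K}{\mathbf{k}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\bt}{\boxtimes}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}

\begin{document}
\title{On dualizability of braided tensor categories:\\ a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the dualizability theorems of Brochier, Jordan and Snyder: cp-rigid tensor categories form a 2-dualizable Morita 3-category, cp-rigid braided tensor categories form a 3-dualizable Morita 4-category, and in characteristic zero braided multi-fusion categories form a fully dualizable one. Each compact projective object of a module category determines an adjunction of module functors. This adjunction supplies generators both for balanced tensor products and for categories of module functors, and computes the morphisms out of them. The proof uses no monadicity theorem, no dualizability over the enveloping algebra, and no categories enriched in a tensor category.
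\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

This paper gives a short proof of the dualizability theorems of Brochier, Jordan and Snyder~\cite{BJS} for Morita categories of tensor and braided tensor categories. Call a symmetric monoidal higher category \emph{$k$-dualizable} when each object has a dual and each morphism of degree below $k$ has adjoints on both sides. According to the cobordism hypothesis~\cite{BD,LurTFT}, each object of such a category determines a fully extended framed topological field theory of dimension $k$.

The difficult step in these theorems categorifies a fact of linear algebra. For a finitely generated projective module $M$ over a ring $R$, the map $\Hom_R(M,R)\otimes_RN\to\Hom_R(M,N)$ is bijective. For module categories over a rigid tensor category $\cC$, one must likewise show that
\[
\theta:\Hom_\cC(\cM,\cC)\bt_\cC\cN\longrightarrow\Hom_\cC(\cM,\cN),\qquad \varphi\bt n\longmapsto\varphi(-)\otimes n,
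\]
is an equivalence. We do this by comparing generators. Each side has one compact projective generator for each pair of compact projectives $p\in\cM$, $q\in\cN$. On the right, the maps from this generator to $F$ form the space $\Hom(q,F(p))$. On the left, the maps from it to $y$ form the space $\Hom(q,\theta(y)(p))$. It follows that $\theta$ is an equivalence.

\subsection{Morita categories}

Fix a field $\K$, and let $\LFP$ be the 2-category of locally presentable $\K$-linear categories and cocontinuous linear functors. Tensor categories and their modules are always taken in $\LFP$. The constructions of \cite{Hau,JFS} give a 3-category $\Tens$ of tensor categories and bimodules, and a 4-category $\BrTens$ of braided tensor categories, central algebras and centered bimodules. We work with their explicit algebraic description from \cite[\S3]{BJS}, recalled in Section~\ref{sec:morita}.

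\subsection{Rigidity}

\begin{definition}
An object $p$ is \emph{compact projective} if $\Hom(p,-)$ is cocontinuous. A category has \emph{enough compact projectives} if a set of them generates it under colimits. A tensor category is \emph{cp-rigid} if it has enough compact projectives and each of them has a left and a right dual.

A category is \emph{finite semisimple} if it is equivalent to the category of all modules over a finite-dimensional semisimple algebra. A \emph{multi-fusion category} is a finite semisimple cp-rigid tensor category with compact unit. It is \emph{fusion} if the unit is simple.
\end{definition}

The unit of a cp-rigid category is not assumed to be compact or projective.

\subsection{Main results}

We prove the following three theorems, which are Theorems 1.8--1.10 of \cite{BJS}. The first two hold over any field.

\begin{theorem}\label{thm:tens}
The cp-rigid tensor categories and the bimodules with enough compact projectives, together with all higher morphisms, form a symmetric monoidal subcategory $\RigidTens\subset\Tens$. It is 2-dualizable.
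\end{theorem}

\begin{theorem}\label{thm:br}
The cp-rigid braided tensor categories, the cp-rigid central algebras and the centered bimodules with enough compact projectives, together with all higher morphisms, form a symmetric monoidal subcategory $\RigidBrTens\subset\BrTens$. It is 3-dualizable.
\end{theorem}

\begin{theorem}\label{thm:fus}
Let $\K$ have characteristic zero. The braided multi-fusion categories, the multi-fusion central algebras, the finite semisimple centered bimodules and the compact-preserving centered functors, together with all 4-morphisms, form a symmetric monoidal subcategory $\BrFus\subset\BrTens$. It is 4-dualizable. In particular, every braided fusion category is fully dualizable.
\end{theorem}

\begin{remark}
The 2018 preprint of \cite{BJS}, whose numbering we follow, states the last theorem with ``fusion'' throughout. Fusion 1-morphisms are not closed under composition (Example~\ref{ex:multi}), so one has to allow multi-fusion categories, as the journal version does. No duality assertion is lost: the duals of fusion objects and the adjoints of fusion 1-morphisms constructed below are fusion.
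\end{remark}

\subsection{Summary of known proofs}

The proof in \cite{BJS} combines methods of Douglas, Schommer-Pries and Snyder~\cite{DSS}, Ben-Zvi and Nadler~\cite{BN}, and Gaitsgory~\cite[Appendix D]{Gai}. It reaches the equivalence $\theta$ in five steps:
\begin{enumerate}
\item the right adjoint of the multiplication of $\cC$ is a cocontinuous, conservative bimodule functor;
\item by the Barr--Beck theorem, $\cC$ is the category of modules for an algebra in $\cC^e=\cC\bt\cC^{\mop}$;
\item by a relative Eilenberg--Watts theorem, $\cC$ is dualizable over $\cC^e$;
\item by \cite{BCJ}, $\cM$ is dualizable in $\LFP$;
\item the last two facts combine in a chain of seven equivalences.
\end{enumerate}
We use none of these steps. Our proof that $\theta$ is an equivalence consists of Sections~\ref{sec:adjunction}, \ref{sec:generators} and~\ref{sec:theta}, and it proves closure under composition along the way. It also shows that the adjoint of a bimodule again has enough compact projectives, a necessary point which the 2018 preprint leaves implicit.

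A second route, through a $\cC$-enriched co-Yoneda lemma, is proposed but not carried out in \cite[Remark 5.14]{BJS}. Tools for it now exist in the theory of \emph{atomic} objects; see Ben-Moshe~\cite{BM}, Ramzi~\cite[\S1]{Ram}, and Reutter and Zetto~\cite{RZ}. An object $p$ is atomic if $c\mapsto c\otimes p$ has a right adjoint among cocontinuous module functors, and a module generated by atomic objects is identified with a category of enriched presheaves. This is the closest earlier work. We start from the same adjunction, but apply it directly to the two sides of $\theta$, so enriched presheaves and their universal property are never needed.

Our individual tools are also known. The right adjoint just mentioned is the internal Hom used by Ostrik~\cite{Ost}. Its linearity is proved as in \cite[Lemma 3.5]{BN} and \cite[Lemma 4.2]{BJS}. Carrying an adjunction of modules through a relative tensor product is a familiar first step in monadicity arguments, as in \cite[\S4.8.4]{HA} and \cite[\S4]{BBJ}. What we add is that, in the presence of compact projective generators, this step already finishes the proof.

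Scheimbauer, Steffens and Stewart~\cite{SSS} and Bustillo Vazquez~\cite{BV} have recently proved Lurie's criterion for $(n+1)$-dualizability of $E_n$-algebras. The criterion takes the dualizability of certain modules as its hypothesis, so it does not replace the argument above. The paper \cite{SSS} also proves a general theorem on lifting adjoints from underlying bimodules. In our setting the elementary Proposition~\ref{prop:curry} does that job.

Finally, duals of objects and adjoints of 1-morphisms in $\BrTens$ do not depend on rigidity, and \cite{BJS} quotes them from the literature. They are constructed in \cite{GS,SSS} for models based on factorization algebras. Since we use the algebraic model, we verify them there.

\subsection{Outline}

Sections~\ref{sec:prelim} and~\ref{sec:morita} contain definitions and formal facts. Section~\ref{sec:rigid} finds the generators and deduces closure under composition. Section~\ref{sec:dual} constructs the adjoints and proves the three theorems. Beyond the construction of the Morita categories and basic category theory, we quote one result: the semisimplicity theorem of Etingof, Nikshych and Ostrik, which is used only for Theorem~\ref{thm:fus}.

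\section{Preliminaries}\label{sec:prelim}

\subsection{Presentable linear categories}

The following recognition principle is classical; compare \cite[\S5.5]{Kel82}.

\begin{lemma}\label{lem:gen}
Let $\cG$ be a small full subcategory of compact projectives in a cocomplete linear category $\cX$. The cocontinuous extension $i:\operatorname{Fun}_\K(\cG^{\mathrm{op}},\Vect)\to\cX$ of the inclusion is fully faithful, and its image is the closure of $\cG$ under colimits. The set $\cG$ generates $\cX$ if and only if the functors $\Hom(g,-)$, $g\in\cG$, jointly detect isomorphisms. In that case every compact projective is a retract of a finite sum of objects of $\cG$.
\end{lemma}

\begin{proof}
The right adjoint $y\mapsto\Hom(-,y)|_\cG$ of $i$ is cocontinuous. The unit is invertible on representables, hence everywhere. So $i$ is fully faithful and cocontinuous, which identifies its image. A fully faithful left adjoint is an equivalence exactly when its right adjoint detects isomorphisms. Every object is then a quotient of a sum of objects of $\cG$, and for a compact projective the quotient map splits through a finite subsum.
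\end{proof}

We use two consequences. A cocontinuous functor which carries a set of compact projective generators fully faithfully onto another such set is an equivalence. A tensor category with a set of left and right dualizable compact projective generators is cp-rigid, because duals pass to finite sums and retracts.

\subsection{Dualizability}

Duals and adjoints in a higher category are tested in homotopy 2-categories, a dual being an adjoint in the delooping. We use the following standard criterion (compare \cite[\S X.7]{Mac}). Here 1-morphisms are composed from left to right, as bimodules are.

\begin{lemma}\label{lem:adj}
Let $f:s\to t$ and $g:t\to s$ be 1-morphisms of a 2-category, and let $\epsilon:fg\Rightarrow\id_s$. Suppose that for all $X:t\to z$ and $Y:s\to z$ the map
\[
\Hom(X,gY)\longrightarrow\Hom(fX,Y),\qquad\phi\longmapsto(\epsilon Y)\circ(f\phi),
\]
is bijective. Then $\epsilon$ is the counit of an adjunction whose unit $\eta:\id_t\Rightarrow gf$ is the preimage of $\id_f$.
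\end{lemma}

\begin{proof}
One zigzag identity is the definition of $\eta$. The other zigzag $(g\epsilon)\circ(\eta g)$ is sent to
\[
\epsilon\circ(fg\epsilon)\circ(f\eta g)=\epsilon\circ(\epsilon fg)\circ(f\eta g)=\epsilon,
\]
which is also the image of $\id_g$.
\end{proof}

\subsection{Tensor categories}

We write products and actions by juxtaposition and suppress associativity constraints. The category $\cC^{\mop}$ is $\cC$ with the product reversed. For a right $\cC$-module $\cK$ and a left $\cC$-module $\cM$, the balanced tensor product $\cK\bt_\cC\cM\in\LFP$ receives the universal $\cC$-balanced bilinear functor $(v,m)\mapsto v\bt m$ which is cocontinuous in each variable. For left modules, $\Hom_\cC(\cM,\cN)$ is the category of cocontinuous module functors. Its colimits are computed pointwise. Both constructions are 2-functorial, and
\[
\cK\bt_\cC\cC\simeq\cK,\qquad\cC\bt_\cC\cN\simeq\cN\simeq\Hom_\cC(\cC,\cN).
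\]
We put $\cM^\vee=\Hom_\cC(\cM,\cC)$, a right $\cC$-module.

\section{The Morita theory $\BrTens$}\label{sec:morita}

\subsection{Central algebras and centered bimodules}

Let $\cA$ be a tensor category with braiding $\beta$, and let $\cA^{\bop}$ be $\cA$ with the braiding $\beta_{a',a}^{-1}$. Central and centered structures are both natural isomorphisms $\sigma_{a,x}:ax\to xa$, for $a\in\cA$, satisfying
\begin{align}
\sigma_{a,xy}&=(x\,\sigma_{a,y})\circ(\sigma_{a,x}\,y),\label{eq:one}\\
\sigma_{aa',x}&=(\sigma_{a,x}\,a')\circ(a\,\sigma_{a',x}).\label{eq:two}
\end{align}

\begin{definition}
A \emph{central algebra} over $\cA$, or \emph{$\cA$-algebra}, is a tensor category $\cC$ with a tensor functor $\cA\to\cC$, omitted from the notation, and with such isomorphisms for $x\in\cC$, subject to $\sigma_{a,a'}=\beta_{a,a'}$. These isomorphisms are its \emph{half-braidings}.

A \emph{centered bimodule} between $\cA$-algebras $\cC,\cD$ is a $\cC$-$\cD$-bimodule $\cM$ with such isomorphisms for $x\in\cM$, where \eqref{eq:one} is imposed for both actions.\footnote{The third diagram of the definition in \cite[\S3.5]{BJS} is drawn differently from \eqref{eq:two}. We use the form satisfied by the identity bimodule.} A bimodule functor is \emph{centered} if it carries $\sigma$ to $\sigma$.
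\end{definition}

A 1-morphism $\cA\to\cB$ in $\BrTens$ is an $(\cA\bt\cB^{\bop})$-algebra. The 2-, 3- and 4-morphisms are centered bimodules, centered functors and bimodule transformations. The monoidal product is $\bt=\bt_{\Vect}$, and the compositions are as follows.
\begin{itemize}
\item The composite of $\cC:\cA\to\cB$ and $\cX:\cB\to\cE$ is $\cC\bt_\cB\cX$. Its product is $(c\bt x)(c'\bt x')=cc'\bt xx'$, balanced in the first argument by means of $\sigma_{b,c'}$ and in the second by means of $\sigma_{b,x}$. It inherits the structure over $\cA$ from $\cC$ and that over $\cE$ from $\cX$.
\item The horizontal composite $\cM\bt_\cB\cN$ of 2-morphisms is defined in the same way.
\item The vertical composite is $\cM\bt_\cD\cN$, with $\sigma_{a,m\bt n}$ given by \eqref{eq:one}.
\end{itemize}
The endomorphisms of $\Vect$ form $\Tens$, and their composition is the monoidal product of $\Tens$.

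\subsection{Functor categories as centered bimodules}

Let $\cC,\cD,\cD'$ be $\cA$-algebras. Let $\cM$ be a centered $\cC$-$\cD$-bimodule and $\cN$ a centered $\cC$-$\cD'$-bimodule. In this subsection we write $mF$ for $F(m)$. Then $\cH=\Hom_\cC(\cM,\cN)$ is a $\cD$-$\cD'$-bimodule by the rule $m(dFd')=((md)F)d'$.

\begin{proposition}\label{prop:curry}
There is a unique centered structure on $\cH$ for which \eqref{eq:one} holds for the pairs $(m,F)$. For every centered $\cD$-$\cD'$-bimodule $\cX$, currying is an equivalence between centered functors $\cM\bt_\cD\cX\to\cN$ and centered functors $\cX\to\cH$.
\end{proposition}

\begin{proof}
We are forced to put
\[
m\,\sigma_{a,F}=\sigma_{a,mF}\circ(\sigma_{a,m}F)^{-1}.
\]
This is natural in $a$, $m$ and $F$. When $m$ is replaced by $cm$, the two factors $\sigma_{a,c}$ supplied by \eqref{eq:one} cancel, so $\sigma_{a,F}$ is a morphism of $\cH$. Expanding by the axioms for $\cM$ and $\cN$, and using naturality in $m$, gives
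\begin{align*}
\sigma_{a,mdFd'}&=(mdF\sigma_{a,d'})\circ(md\,\sigma_{a,F}\,d')\circ(m\,\sigma_{a,d}Fd')\circ(\sigma_{a,m}\,dFd'),\\
\sigma_{aa',mF}&=(m\,\sigma_{a,F}\,a')\circ(ma\,\sigma_{a',F})\circ(\sigma_{aa',m}F).
\end{align*}
Moving the last factor of each line to the other side yields \eqref{eq:one} and \eqref{eq:two} for $\cH$.

By the universal property of $\bt_\cD$, bimodule functors $G:\cX\to\cH$ correspond to bimodule functors $m\bt x\mapsto m\,G(x)$. The latter is centered exactly when
\[
(m\,G(\sigma_{a,x}))\circ(\sigma_{a,m}\,G(x))=(m\,\sigma_{a,G(x)})\circ(\sigma_{a,m}\,G(x))
\]
for all $a,m,x$, that is, exactly when $G$ is centered.
\end{proof}

\section{The rigid Morita theories}\label{sec:rigid}

\subsection{The adjunction attached to a compact projective}\label{sec:adjunction}

Throughout this subsection and the next, $\cC$ is cp-rigid.

\begin{lemma}\label{lem:rigid}
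Let $\cM,\cN$ be left $\cC$-modules.
\begin{enumerate}
\item If $x\in\cC$ and $p\in\cM$ are compact projective, so is $xp$.
\item If a module functor $F:\cM\to\cN$ has a cocontinuous left or right adjoint $G$, then the adjunction lifts to an adjunction of module functors.
\end{enumerate}
\end{lemma}

\begin{proof}
On any module, the action of a compact projective $x$ has as left and right adjoints the actions of its two duals, say $x^L$ and $x^R$. Thus $\Hom(xp,-)\cong\Hom(p,x^R-)$ is cocontinuous, which is (1).

Let $G$ be right adjoint to $F$. The mates $c\,G(n)\to G(cn)$ of the module structure of $F$ make $G$ a lax module functor, compatibly with the unit and counit~\cite{Kel74}. We must show that they are invertible. For $c=x$ compact projective, the mate induces the bijection
\[
\Hom(m,x\,Gn)\cong\Hom(F(x^Lm),n)\cong\Hom(x^LFm,n)\cong\Hom(m,G(xn)).
\]
The general case follows because both $c\,G(n)$ and $G(cn)$ are cocontinuous in $c$. If $G$ is left adjoint to $F$, argue in the same way with the mate $G(cn)\to c\,G(n)$ and the bijection
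\[
\Hom(x\,Gn,m)\cong\Hom(n,F(x^Rm))\cong\Hom(n,x^RFm)\cong\Hom(G(xn),m).\qedhere
\]
\end{proof}

\begin{definition-proposition}\label{prop:atom}
Let $p$ be a compact projective in a left $\cC$-module $\cM$. The functor $L_p:\cC\to\cM$, $c\mapsto cp$, has a right adjoint in the 2-category of left $\cC$-modules. We denote it by $p^\vee\in\cM^\vee$, and write $u:\un\to p^\vee(p)$ for the unit at $\un$.
\end{definition-proposition}

\begin{proof}
The adjoint functor theorem gives an ordinary right adjoint $p^\vee$. For compact projective $x$, the functor $\Hom(x,p^\vee(-))\cong\Hom(xp,-)$ is cocontinuous by Lemma~\ref{lem:rigid}(1). The functors $\Hom(x,-)$ preserve colimits and jointly detect isomorphisms, so $p^\vee$ is cocontinuous. Now apply Lemma~\ref{lem:rigid}(2).
\end{proof}

\subsection{Compact projective generators}\label{sec:generators}

A 2-functor preserves adjunctions. We apply two 2-functors to $L_p\dashv p^\vee$. For $n\in\cN$, let $p^\vee n$ denote the module functor $m\mapsto p^\vee(m)\,n$.

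\begin{proposition}\label{prop:gen}
Let $\cK$ be a right $\cC$-module and $\cM,\cN$ left $\cC$-modules, all with enough compact projectives. Let $v,p,q$ range over sets of compact projective generators of $\cK,\cM,\cN$ respectively.
\begin{enumerate}
\item The objects $v\bt p$ are compact projective generators of $\cK\bt_\cC\cM$.
\item The objects $p^\vee q$ are compact projective generators of $\Hom_\cC(\cM,\cN)$. In particular this category is locally presentable.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Apply $\cK\bt_\cC-$. We find that $-\bt p:\cK\to\cK\bt_\cC\cM$ has the cocontinuous right adjoint $w\bt m\mapsto w\,p^\vee(m)$. Hence $v\bt p$ is compact projective. The closure of these objects under colimits is locally presentable by Lemma~\ref{lem:gen}, and it contains every $w\bt m$. By the universal property, the identity functor of $\cK\bt_\cC\cM$ factors through it up to isomorphism, so it is the whole category.

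(2) Apply $\Hom_\cC(-,\cN)$. We find that $n\mapsto p^\vee n$ is left adjoint to $F\mapsto F(p)$, with unit $un$. In other words, there is a bijection
\begin{equation}\label{eq:yoneda}
\Hom(p^\vee n,F)\xrightarrow{\ \sim\ }\Hom(n,F(p)),\qquad\alpha\longmapsto\alpha_p\circ(un).
\end{equation}
The functors $F\mapsto\Hom(q,F(p))$ are cocontinuous. A morphism inverted by all of them is invertible at every $p$, hence everywhere. Lemma~\ref{lem:gen} finishes the proof.
\end{proof}

\subsection{The Morita theories $\RigidTens$ and $\RigidBrTens$}

\begin{corollary}\label{cor:closed}
$\RigidTens$ and $\RigidBrTens$ are symmetric monoidal subcategories of $\Tens$ and $\BrTens$.
\end{corollary}

\begin{proof}
They contain $\Vect$ and the identity morphisms, and the defining conditions are invariant under equivalence of the underlying structures. No condition is imposed on functors or transformations. In the remaining degrees, every composite or monoidal product is a balanced tensor product over a cp-rigid category, possibly $\Vect$. By Proposition~\ref{prop:gen}(1) it has enough compact projectives. If both factors are cp-rigid tensor categories, its generators $c\bt x=(c\bt\un)(\un\bt x)$ have duals, because tensor functors preserve duals. It is then cp-rigid.
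\end{proof}

\section{Dualizability in $\Tens$ and $\BrTens$}\label{sec:dual}

\subsection{Comparison of generators}\label{sec:theta}

\begin{theorem}\label{thm:theta}
Let $\cC$ be cp-rigid, and let $\cM,\cN$ be left $\cC$-modules with enough compact projectives. Then $\theta:\cM^\vee\bt_\cC\cN\to\Hom_\cC(\cM,\cN)$ is an equivalence.
\end{theorem}

\begin{proof}
Let $p,q$ range over all compact projectives of $\cM,\cN$. Apply the 2-functor $\Hom_\cC(-,\cC)\bt_\cC\cN$ to $L_p\dashv p^\vee$. We find that $n\mapsto p^\vee\bt n$ is left adjoint, with unit $un$, to the functor induced by $\varphi\bt n\mapsto\varphi(p)n$. This right adjoint is $y\mapsto\theta(y)(p)$. So the composite
\[
\Hom(p^\vee\bt q,\,y)\xrightarrow{\ \theta\ }\Hom(p^\vee q,\,\theta(y))\xrightarrow{\ \eqref{eq:yoneda}\ }\Hom(q,\,\theta(y)(p)),
\]
which sends $h$ to $\theta(h)_p\circ(uq)$, is the adjunction bijection. The second arrow is bijective, hence so is the first. We also see that $p^\vee\bt q$ is compact projective.

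By Proposition~\ref{prop:gen}, the source of $\theta$ is generated by the objects $(p^\vee x)\bt q\cong p^\vee\bt xq$, with $x\in\cC$ compact projective. Since $xq$ is compact projective, these are among the objects $p^\vee\bt q$. Thus $\theta$ carries the compact projective generators $p^\vee\bt q$ fully faithfully onto the compact projective generators $p^\vee q$, and is an equivalence.
\end{proof}

\subsection{Adjoints of centered bimodules}

\begin{theorem}\label{thm:bimod}
Let $\cA$ be any braided tensor category, and $\cC,\cD$ cp-rigid $\cA$-algebras. A centered $\cC$-$\cD$-bimodule $\cM$ with enough compact projectives has adjoints on both sides, namely $\Hom_\cC(\cM,\cC)$ and $\Hom_\cD(\cM,\cD)$. Both have enough compact projectives.
\end{theorem}

\begin{proof}
Work in the 2-category of cp-rigid $\cA$-algebras, centered bimodules with enough compact projectives, and isomorphism classes of centered functors. It contains $\cM^\vee$ by Propositions~\ref{prop:curry} and~\ref{prop:gen}(2). The evaluation $\epsilon:\cM\bt_\cD\cM^\vee\to\cC$ curries to the identity, so it is centered. For a centered $\cC$-$\cD'$-bimodule $\cN$, the functor $\epsilon\bt_\cC\cN$ curries to $\theta$. Hence $\theta$ is centered, and by Theorem~\ref{thm:theta} it is an equivalence of centered bimodules. We obtain bijections
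\[
\Hom(\cX,\cM^\vee\bt_\cC\cN)\cong\Hom(\cX,\Hom_\cC(\cM,\cN))\cong\Hom(\cM\bt_\cD\cX,\cN),
\]
whose composite is the map of Lemma~\ref{lem:adj}. So $\epsilon$ is the counit of an adjunction. Under $\theta$, the unit becomes the functor $\cD\to\Hom_\cC(\cM,\cM)$, $d\mapsto(-)d$.

Reversing all products, including that of $\cA$, and inverting every $\sigma$ preserves \eqref{eq:one} and \eqref{eq:two} and exchanges the roles of $\cC$ and $\cD$. This gives the other adjoint.
\end{proof}

\subsection{Duals and adjoints in low degrees}

This subsection does not use rigidity. It is an algebraic version of the bending construction of Gwilliam and Scheimbauer~\cite{GS}, and a reader who grants their result in $\BrTens$, as \cite{BJS} does, may skip it.

Suppose that a category $\cM$ carries several commuting actions, and let $\End(\cM)$ be the tensor category of endofunctors with compatible module structures for all of them. If one of the acting categories $\cT$ is an algebra over $\cA$ or $\cA^{\bop}$, let $\cT(a)\in\End(\cM)$ be the action of $a$ through $\cT$, made $\cT$-linear by $\sigma$. This is a tensor functor on $\cA$ for a left action, and on $\cA^{\mop}$ for a right action. Let $r_+,r_-:\cA\to\cA^{\mop}$ be the identity functor with tensor structure $aa'\to a'a$ given by $\beta_{a,a'}$ and by $\beta_{a',a}^{-1}$ respectively. The next lemma unpacks the definitions in these terms; compare \cite{Lau}.

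\begin{lemma}\label{lem:unpack}
Let $\cC,\cD:\cA\to\cB$ and $\cX:\cB\to\cE$ be 1-morphisms.
\begin{enumerate}
\item A left or right action of $\cC\bt_\cB\cX$ amounts to commuting actions of $\cC$ and $\cX$ on that side, together with a monoidal isomorphism $\cC(b)\cong\cX(b)$.
\item A centered structure on a $\cC$-$\cD$-bimodule amounts to monoidal isomorphisms $\cC(a)\cong\cD(r_+a)$ and $\cC(b)\cong\cD(r_-b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\zeta_b:b\bt\un\to\un\bt b$ be the balancing. By the definition of the product, the general balancing $cb\bt x\to c\bt bx$ is $(c\bt\un)\zeta_b(\un\bt x)$. By the same definition, $\zeta_b$ intertwines the commutation isomorphisms of its source and target with $c\bt\un$ and with $\un\bt x$, which are half-braidings within a factor and trivial across factors. The balancing axiom says that $\zeta$ is monoidal. So an action yields the stated data. Conversely, given the data, the same formula defines a balancing on the action of $\cC\bt\cX$. Linearity of the given isomorphism says that the associativity constraint of this action is balanced in both arguments. The action therefore descends to $\cC\bt_\cB\cX$.

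(2) Equation \eqref{eq:one} says that $\sigma_{a,-}:\cC(a)\to\cD(a)$ is a morphism of $\End(\cM)$. The product of $\sigma_{a,-}$ and $\sigma_{a',-}$ in $\End(\cM)$ is then
\[
\sigma_{a,ma'}\circ(a\,\sigma_{a',m})=(m\,\sigma_{a,a'})\circ(\sigma_{a,m}\,a')\circ(a\,\sigma_{a',m}).
\]
So \eqref{eq:two} says that $\sigma$ is monoidal once its target is twisted by $\sigma_{a,a'}$. This twist is $r_+$ for $\cA$ and $r_-$ for $\cB$. The two structures extend uniquely to $\cA\bt\cB^{\bop}$ by \eqref{eq:two}: the one further condition, that the formulas for $ab$ and $ba$ agree, is naturality of $\sigma_{a,-}$ with respect to $\sigma_{b,m}$.
\end{proof}

\begin{proposition}\label{prop:low}
Let $\cS\subseteq\BrTens$ be a symmetric monoidal subcategory defined by conditions on underlying tensor categories, categories and functors, which are invariant under equivalence and under reversing products. Then in $\cS$:
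\begin{enumerate}
\item every 1-morphism $\cC$ has adjoints on both sides, with underlying tensor category $\cC^{\mop}$;
\item every object $\cA$ has the dual $\cA^{\bop}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Given $\cC:\cA\to\cB$, let $\cC'$ be $\cC^{\mop}$, with the functors from $\cA$ and $\cB$ precomposed with $r_-$ and the half-braidings inverted. The inversion reverses both braidings, so $\cC'$ is a 1-morphism $\cB\to\cA$. A right action of $\cC'$ is a left action of $\cC$. The twists $r_+$ and $r_-$ cancel, so that $\cC'(r_+a)=\cC(a)$ and $\cC'(r_+b)=\cC(b)$ as tensor functors.

Let $\cX:\cB\to\cE$ and $\cY:\cA\to\cE$, and put $\cT=\cC'\bt_\cA\cY$. By Lemma~\ref{lem:unpack}, a 2-morphism of either kind below is a category with commuting left actions of $\cC,\cX$ and a right action of $\cY$, together with three monoidal isomorphisms:
\[
\begin{array}{c|ccc}
\cX\Rightarrow\cC'\bt_\cA\cY&\ \cC'(a)\cong\cY(a)\ &\ \cX(b)\cong\cC'(r_+b)\ &\ \cX(e)\cong\cY(r_-e)\\[2pt]
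\cC\bt_\cB\cX\Rightarrow\cY&\ \cC(a)\cong\cY(r_+a)\ &\ \cX(b)\cong\cC(b)\ &\ \cX(e)\cong\cY(r_-e)
\end{array}
\]
Precomposing the top left entry with $r_+$ makes the rows identical. This gives a bijection $\Psi$ from the first kind to the second, which preserves underlying categories and functors. Put $\epsilon=\Psi(\id_{\cC'}):\cC\bt_\cB\cC'\Rightarrow\cA$.

We check that $\Psi$ is the map of Lemma~\ref{lem:adj}. For $\cM:\cX\Rightarrow\cT$, consider
\[
j:\Psi(\cM)\longrightarrow(\cC\bt_\cB\cM)\bt_{\cC\bt_\cB\cT}(\epsilon\bt_\cA\cY),\qquad m\longmapsto(\un\bt m)\bt\un.
\]
It is an equivalence of categories, because $\cC\bt_\cB\cM\simeq\cM\bt_\cT(\cC\bt_\cB\cT)$ and $\epsilon\bt_\cA\cY$ restricts to the regular left $\cT$-module. It is visibly $\cX$-linear. The categories $\cC$ and $\cY$ act on $\epsilon\bt_\cA\cY=\cT$ by right multiplication in $\cT$, so the outer balancing makes $j$ linear for them too. It remains to compare the three isomorphisms at $j(m)$, using that half-braidings with $\un$ are trivial.
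\begin{itemize}
\item For $\cA$, the isomorphism is $\sigma_{a,\un}$ on the first factor followed by $\zeta_a$ on the second. This is the image of $m\,\zeta_a$, as required.
\item For $\cB$, it is the balancing $b\bt m\cong\un\bt bm$. The morphism $\zeta_b$ of $\cC\bt_\cB\cT$ acts on $\un\bt m$ from the right by this balancing followed by $\sigma_{b,m}$, and on $\un\in\cT$ from the left by $\sigma_{b,\un}^{-1}$. By naturality of the outer balancing, our isomorphism is the image of $\sigma_{b,m}^{-1}$, as required.
\item For $\cE$, it is $\sigma_{e,m}$ followed by $\sigma_{e,\un}$, which is the image of $\sigma_{e,m}$.
\end{itemize}
So $j$ is an equivalence of centered bimodules. Everything here stays in $\cS$, and Lemma~\ref{lem:adj} shows that $\cC'$ is adjoint to $\cC$. The operation $\cC\mapsto\cC'$ is invertible, with inverse defined using $r_+$. Thus $\cC$ is itself of the form $\cD'$, and has the adjoint $\cD$ on the other side.

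(2) The 1-morphisms $\cB\to\cA^{\bop}\bt\cE$ and $\cA\bt\cB\to\cE$ are both the algebras over $\cA\bt\cB\bt\cE^{\bop}$, and they have the same higher morphisms. Let $\epsilon:\cA\bt\cA^{\bop}\to\Vect$ correspond to the identity of $\cA^{\bop}$. The map of Lemma~\ref{lem:adj} sends such an algebra $\cC$ to the target of the tensor functor
\[
j:\cC\longrightarrow(\cA\bt\cC)\bt_{\cA\bt\cA^{\bop}\bt\cE}(\cA\bt\cE),\qquad c\longmapsto(\un\bt c)\bt\un.
\]
This is an equivalence for the same reason as in (1). It visibly respects the structure over $\cB$. For $\cA$ and $\cE$, the isomorphisms $\zeta$ give
\[
(a\bt\un)\bt\un\cong\un\bt(a\bt\un)\cong j(a),\qquad\un\bt(\un\bt e)\cong j(e).
\]
By the proof of Lemma~\ref{lem:unpack}(1), these are monoidal and respect commutation with $j(c)$. So $j$ is an equivalence of central algebras. It defines an invertible 2-morphism with underlying category $\cC$, which lies in $\cS$, and Lemma~\ref{lem:adj} applies again.
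\end{proof}

\subsection{Cp-rigid tensor and braided tensor categories}

\begin{proof}[Proof of Theorems~\ref{thm:tens} and~\ref{thm:br}]
The subcategories exist by Corollary~\ref{cor:closed}. In $\RigidBrTens$, objects have duals and 1-morphisms have adjoints by Proposition~\ref{prop:low}. The 2-morphisms have adjoints by Theorem~\ref{thm:bimod}, applied over $\cA\bt\cB^{\bop}$. This proves Theorem~\ref{thm:br}. Restricting to endomorphisms of $\Vect$ gives Theorem~\ref{thm:tens}.
\end{proof}

\subsection{Braided multi-fusion categories are 4-dualizable}

Now let $\K$ have characteristic zero. In a finite semisimple category with compact generator $g$, an object $y$ is compact if and only if $\Hom(g,y)$ is finite-dimensional, and it is then compact projective. We quote the following, stated for ind-completions.

\begin{theorem}[{\cite[Theorem 2.18]{ENO}}]\label{thm:ENO}
Over an algebraically closed field of characteristic zero, the compact-preserving module functors between two finite semisimple modules over a multi-fusion category form a semisimple category.
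\end{theorem}

It follows that such a functor $G$ has a finite-dimensional semisimple endomorphism algebra over any $\K$ of characteristic zero. Indeed, extension of scalars to $\overline{\K}$ preserves finite semisimplicity and duals. It commutes with forming $\End(G)$, which is cut out of a finite-dimensional space by linear equations. So $\End(G)\otimes_\K\overline{\K}$ is semisimple, and hence so is $\End(G)$.

\begin{proposition}\label{prop:ss}
In the situation of Proposition~\ref{prop:gen}, let $\cC$ be multi-fusion and $\cK,\cM,\cN$ finite semisimple. Then $\Hom_\cC(\cM,\cN)$ and $\cK\bt_\cC\cN$ are finite semisimple. The compact objects of $\Hom_\cC(\cM,\cN)$ are the compact-preserving functors.
\end{proposition}

\begin{proof}
Choose single compact generators $p\in\cM$ and $q\in\cN$. For compact $x$ and $m$, the space $\Hom(x,p^\vee(m))\cong\Hom(xp,m)$ is finite-dimensional. So $p^\vee$ preserves compact objects, and by Lemma~\ref{lem:rigid}(1) so does $G=p^\vee q$. By Proposition~\ref{prop:gen}(2) and Lemma~\ref{lem:gen}, $\Hom_\cC(\cM,\cN)$ is the category of modules over the semisimple algebra $\End(G)$. The formula $\Hom(G,F)\cong\Hom(q,F(p))$ identifies its compact objects.

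By the same statement for right modules, the left module $\cK'=\Hom_\cC(\cK,\cC)$ is finite semisimple. Theorem~\ref{thm:bimod} and uniqueness of adjoints give $\cK\simeq(\cK')^\vee$. So $\cK\bt_\cC\cN\simeq\Hom_\cC(\cK',\cN)$ by Theorem~\ref{thm:theta}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fus}]
By Proposition~\ref{prop:ss}, the balanced tensor products in Corollary~\ref{cor:closed} preserve finite semisimplicity. By Proposition~\ref{prop:gen}(1) and Lemma~\ref{lem:gen}, their compact objects are the retracts of finite sums of objects $v\bt p$ with $v,p$ compact. Hence the units $\un\bt\un$ are compact, and balanced tensor products of compact-preserving functors preserve compact objects. So $\BrFus$ is a symmetric monoidal subcategory.

Objects have duals and 1-morphisms have adjoints by Proposition~\ref{prop:low}. For a 2-morphism $\cM$, Proposition~\ref{prop:ss} shows that the adjunction of Theorem~\ref{thm:bimod} lies in $\BrFus$: the category $\cM^\vee$ is finite semisimple, and both the counit $m\bt\varphi\mapsto\varphi(m)$ and the unit $d\mapsto(-)d$ preserve compact objects. The same holds for the other adjoint.

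Finally, let $F$ be a 3-morphism between centered $\cC$-$\cD$-bimodules. As a functor, it is given by tensoring with a finite-dimensional bimodule over semisimple algebras. That bimodule is projective on each side, so $F$ has left and right adjoints of the same form. By Lemma~\ref{lem:rigid}(2) for $\cC\bt\cD^{\mop}$, both adjunctions lift to bimodule functors, with module structures the mates of those of $F$. The equation saying that an adjoint commutes with $\sigma_{a,-}$ is the mate of the same equation for $F$. So both adjoints are centered.
\end{proof}

\begin{example}\label{ex:multi}
Let $\K=\mathbb{C}$ and $\cA=\operatorname{Rep}(\mathbb{Z}/2)$. The fiber functor makes $\Vect$ a fusion 1-morphism $\Vect\to\cA$, and also $\cA\to\Vect$. For $p=\mathbb{C}$, the object $p^\vee(p)\in\cA$ is the regular representation. The adjunction in the proof of Proposition~\ref{prop:gen}(1) shows that the unit of $\Vect\bt_\cA\Vect$ has a two-dimensional endomorphism algebra. So this composite is multi-fusion but not fusion.
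\end{example}

\end{document}
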